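\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cert}{\mathrm{cert}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loo}{\mathrm{loo}}

\title{Relatively smart learning without additive error:\\ quadratic, cubic, and impossible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one supervised learner match, at every feature distribution, the best error guarantee that can be certified from $m$ unlabeled observations? Dughmi and Pour showed that it can, up to a constant factor and an additive error $\eta$, with $O(m^2/\eta)$ labeled observations. They asked whether the additive error can be removed. We show that it can, and we find the sample size that this requires. In realizable binary classification, every consistent learner with $n\gtrsim m\log m$ observations is within a factor $O(1+m^2/n)$ of the certifiable error, however small that error is, and no learner achieves a better order for all classes. With $O_\gamma(m^2\log m)$ observations the factor can be lowered to $1+\gamma$. With infinitely many labels the answer changes: order $m^3$ observations give a constant factor, and below that order no finite factor is possible. For real-valued labels under absolute loss, no sample size suffices.
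\end{abstract}

\section{Introduction}

In a classification problem, we observe features $X_1,\dots,X_n$ drawn independently from a distribution $D$ on a space $\X$, along with their labels $h(X_1),\dots,h(X_n)$. The target $h$ is an unknown member of a known class $\Hc\subseteq\Y^\X$. A learner $L$, which may be randomized, turns these data into a function $\widehat h:\X\to\Y$. Writing $d_D(f,g)=D\{x:f(x)\ne g(x)\}$, we measure its error at $D$ by
\[\err_n(L,D)=\sup_{h\in\Hc}\E\, d_D(\widehat h,h).\]
We take $\X$ and $\Y$ to be countable, so that questions of measurability do not arise.

Some distributions $D$ are much easier than others, and a learner designed for a particular $D$ can exploit this. No single learner can match all such specialized learners \citep{dkrz,dss}. However, the guarantee of a specialized learner is of limited use if we cannot tell from the data that it applies. \emph{Relatively smart learning}, introduced by \citet{dp1}, asks a learner to match only those guarantees that unlabeled data can confirm.

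\subsection{Our contributions}

The benchmark is defined as follows. For $C:\X^m\to[0,1]$ and a distribution $Q$ on $\X$, let $C[Q]$ be the mean of $C$ under $Q^m$.

\begin{definition}[\citealp{dp1}]\label{def}
A learner $A$ and a certifier $C:\X^m\to[0,1]$ form a \emph{sound pair} if
\[\err_m(A,Q)\le C[Q]\quad\text{for every distribution $Q$ on $\X$.}\]
The \emph{certifiable error} $\cert_m(D)$ is the infimum of $C[D]$ over all sound pairs.
\end{definition}

The pair may be tailored to $D$, but it must remain sound at every other distribution. We seek one learner $L$ with
\begin{equation}\label{eq:goal}
\err_n(L,D)\le\alpha\cdot\cert_m(D)+\eta\quad\text{for every $D$.}
\end{equation}

For binary labels, \citet{dp1} prove that the one-inclusion graph learner satisfies \eqref{eq:goal} with $\alpha=e$ and $n=em^2/\eta$. They also show that $n=O_\eta(m^{2-\beta})$ is impossible for every $\beta>0$. In a sequel, \citet{dp2} prove \eqref{eq:goal} for every \emph{consistent} learner, meaning one that returns a member of $\Hc$ fitting the data, with $\alpha=128$ and $n=\lceil256(m+1)^2/\eta\rceil$.

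Both upper bounds therefore carry an additive term of order $m^2/n$, which dominates at the easiest distributions. A certifiable error of $1/m$ is matched only at $n\asymp m^3$, and certifiable errors can be far smaller than this. For example, if $\Hc=\{0,\mathbf 1_R\}$ and $D(R)=1/2$, the certifier $\mathbf 1\{\text{no point falls in }R\}$ gives $\cert_m(D)\le 2^{-m}$. In a footnote to their definition, \citet{dp1} ask whether \eqref{eq:goal} can hold with $\eta=0$, for any constant $\alpha$ and any sample size depending on $m$.

We answer this question. Our results for $\eta=0$ are as follows.
\begin{itemize}
\item For binary labels and $n\gtrsim m\log(2m)$, the best factor $\alpha$ achievable for all classes has order $1+m^2/n$. Every consistent learner attains it (Theorems~\ref{thm:lb} and~\ref{thm:erm}).
\item For binary labels, any factor $\alpha>1$ is achievable with $n=O_\alpha(m^2\log(2m))$ (Theorem~\ref{thm:one}).
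\item For arbitrary label sets, the sample size needed for a finite factor has order exactly $m^3$ (Theorems~\ref{thm:lbmulti} and~\ref{thm:multi}).
\item For real-valued labels under absolute loss, no sample size gives a finite factor (Proposition~\ref{prop:real}).
\end{itemize}

\subsection{Additional related work}

Learning under a known feature distribution was studied by \citet{bi}, and the value of this knowledge by \citet{blp} and \citet{gps}, among others. \citet{ds} show that a supervised learner can compete with specialized learners at most distributions, as measured by a given prior. Certifiers are real-valued counterparts of the testers in testable learning \citep{rv}.

Our upper bounds apply a universally valid guarantee to a random perturbation of $D$ that only repeated observations can reveal. This device is known. It is used for confidence intervals by \citet{barber} and \citet{lb}, and for learning by \citet{gkk} and \citet{dp1,dp2}. The last three papers replace all of $D$ by an empirical distribution, and the chance of a repeat is what produces the term $m^2/n$. We resample only a part of $D$ whose mass is comparable to the certified error.

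Several other ideas are borrowed. Conditioning on the error region of a hypothesis appears in \citet{simon} and \citet{hanneke}. The reweighting in the proof of Theorem~\ref{thm:one} is related to hard-core measures \citep{imp,hol}, and its entropy pigeonhole step is familiar from correlation rounding \citep{rt}. In the lower bounds, our certifiers test for uniformity, as do those of \citet{dp1}. Labels that name the target come from \citet{dsbs}.

\section{Main results: lower bounds}

We first show what no learner can do. The results in this section allow $L$ to be randomized and to depend on $m$. The sound pairs that it fails to match are deterministic.

\begin{theorem}\label{thm:lb}
There is a class with binary labels such that, for all $n\ge m\ge1$ and every learner $L$, some distribution $D$ satisfies
\[\err_n(L,D)\ge\frac14\quad\text{and}\quad\cert_m(D)\le\min\Big\{1,\frac{10^6\,n}{m^2}\Big\}.\]
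\end{theorem}

Thus \eqref{eq:goal} forces $\alpha\gtrsim1+m^2/n$, even when $\eta=1/8$. For fixed $\alpha$, this sharpens the known near-quadratic lower bound to $n=\Omega(m^2)$.

\subsection{Infinitely many labels}

When a single label can identify the target, a specialized learner can certify much more.

\begin{theorem}\label{thm:lbmulti}
There is a class with countably many labels such that, whenever $1\le n\le m^3/10^5$, for every learner $L$ and every $\delta>0$, some distribution $D$ satisfies
\[\err_n(L,D)\ge\frac1{11n}\quad\text{and}\quad\cert_m(D)\le\delta.\]
\end{theorem}

No finite factor is possible at these sample sizes. The class is nevertheless easy in the minimax sense: the proof gives a learner with error $O(1/n)$ at every distribution.

\subsection{Classification or regression?}

Definition~\ref{def} also makes sense for labels in $[0,1]$, with $d_Q(f,g)$ replaced by $\E_Q|f(X)-g(X)|$. Here the additive error cannot be removed.

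\begin{proposition}\label{prop:real}
There is a class with rational labels in $[0,1]$ such that, under absolute loss, for all $m\ge2$ and $n\ge1$, every learner $L$ and every $\delta>0$, some distribution $D$ satisfies $\err_n(L,D)\ge1/(176n^2)$ and $\cert_m(D)\le\delta$.
\end{proposition}

The rest of the paper therefore concerns classification.

\section{Main results: upper bounds}

For a target $h$ and a sample $S=(X_1,\dots,X_n)\sim D^n$, the \emph{version space} $\V(S)$ is the set of $g\in\Hc$ that agree with $h$ on $S$. Its radius
\[\rad(S)=\sup\{d_D(g,h):g\in\V(S)\}\]
bounds the error of every consistent learner. Our main result bounds this radius by a multiple of the certifiable error.

\begin{theorem}\label{thm:erm}
Let $|\Y|=K<\infty$ and $n\ge200\,m\log(eKn)$. For every class $\Hc$, every distribution $D$ and every target $h\in\Hc$,
\[\E\,\rad(S)\le\Big(32+\frac{52000\,m^2}{n}\Big)\cert_m(D).\]
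\end{theorem}

At $n=52000\,m^2$ this gives \eqref{eq:goal} with $\alpha=33$ and $\eta=0$, for binary labels and indeed for any $K\le2^m$. For binary labels it matches Theorem~\ref{thm:lb} throughout the range $n\gtrsim m\log(2m)$. This range includes sample sizes below $m^2$, where the earlier upper bounds are vacuous.

The idea of the proof is as follows. Let $\eps=\cert_m(D)$, and suppose that a hypothesis errs on a region of mass $r\gg\eps$. About $k=nr$ sample points fall in that region. We move mass $t\asymp\eps$ from the region onto these points. The certifier sees a repeat with probability about $m^2t^2/k$, which is small relative to $t$ once $r\gg m^2\eps/n$. The specialized learner must then be accurate both on these $k$ points and on the region as a whole. Its $m$ labels carry too little information for its output to behave differently on the two. Hence the hypothesis must err on many of the $k$ points.

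\subsection{A factor close to one}

The factor $\alpha$ cannot be less than $1$. If $\Hc$ contains all binary functions, then $\cert_m\le1/2$ everywhere, while every learner has error at least $1/2-o(1)$ at uniform distributions on growing sets. One more logarithm in the sample size brings us arbitrarily close to this limit.

\begin{theorem}\label{thm:one}
There is a universal constant $c$ such that, for every binary class, every $\gamma\in(0,1)$ and all $n\ge c\,\gamma^{-5}m^2\log(2m)$, some randomized learner $L$ satisfies
\[\err_n(L,D)\le(1+\gamma)\,\cert_m(D)\quad\text{for every $D$.}\]
\end{theorem}

\subsection{Arbitrary label sets}

With infinitely many labels, consistent learners can fail even on learnable classes \citep{dsbs}. We therefore combine one with the one-inclusion graph (OIG) learner of \citet{hlw}, in the following form.

Given a class $\V$ and a sequence $T\in\X^N$, a \emph{leave-one-out rule} predicts $g(T_i)$, possibly at random, from $T$, $i$ and $(g(T_j))_{j\ne i}$. Let $\loo_\V(T)$ be the infimum over rules of the supremum over $g\in\V$ of the error probability at a uniform index $i$. The OIG learner for $\V$ inserts the test point at a uniform position among $N-1$ training points and applies an optimal rule. By exchangeability, its error at $D$ is at most $\E_{T\sim D^N}\loo_\V(T)$. If $\Y$ is infinite, we use a rule within $1/N$ of optimal, which adds $1/N$ to this bound.

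Our learner has three steps, with $n_1=512m^3$.
\begin{itemize}
\item {\bf Step 1: fit.} Choose any $\widehat g\in\Hc$ consistent with the first $n_1$ observations.
\item {\bf Step 2: validate.} Return $\widehat g$ if it errs on at most a fraction $1/m$ of the next $n_1$ observations.
\item {\bf Step 3: fall back.} Otherwise, run the OIG learner for $\Hc$ on the first $n_1$ observations.
\end{itemize}

\begin{theorem}\label{thm:multi}
For every label set and every class, this learner uses $n=1024m^3$ observations and satisfies $\err_n(L,D)\le604\,\cert_m(D)$ for every $D$.
\end{theorem}

\section{Discussion}

In classification, the additive error in relatively smart learning is unnecessary. With binary labels, removing it costs only a constant factor in sample size, and ordinary empirical risk minimization suffices. The best factor then decreases gradually as $n$ grows. With infinitely many labels, it drops from infinity to a constant at $n\asymp m^3$.

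Some questions remain. We do not know whether the logarithm in Theorem~\ref{thm:one} is needed, and Theorem~\ref{thm:erm} leaves out sample sizes between $m$ and order $m\log m$. The learner in Theorem~\ref{thm:one} comes from a minimax argument, so an explicit construction would be of interest. We have not optimized any numerical constants.

\appendix

\section{Proof of Theorem~\ref{thm:lb}}

Given $V\subseteq\X$, call a sample \emph{flagged for $V$} if one of its points lies outside $V$ or two of its points coincide. We need a form of the birthday bound.

\begin{lemma}\label{lem:flag}
Let $\phi$ be the probability that $\ell\ge2$ independent draws from $Q$ are flagged for $V$. Let $w=Q(V^c)$, let $E$ be a set of at most $N$ points, and put $p=Q(E)$. Then
\[\frac{\phi}{1-\phi}\ge\max\bigg\{\ell w,\ \min\Big\{\frac{\ell^2p^2}{8N},\frac{\ell p}{12\sqrt N}\Big\}\bigg\}.\]
\end{lemma}

\paragraph{The class.} For each $n$, take a field $\F$ whose order is a power of two and at least $4n^3$. Split $\F$ into pairs $\{u,u'\}$, indexed by $u$ in a set $U$ of size $|\F|/2$. Let $\lambda:\F\to\{0,1\}$ take each value equally often. The space $\X$ is the disjoint union over $n$ of the sets $U\times\F$.

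For each polynomial $P$ over $\F$ of degree at most $2n+1$, let $V_P=\{(u,P(u)):u\in U\}$. Define $h_P(u,P(u))=\lambda(P(u'))$, and let $h_P=0$ off $V_P$. The class consists of all the functions $h_P$. Let $D_P$ be uniform on $V_P$.

\paragraph{Every learner fails.} Fix $n$, choose $P$ uniformly, and use the distribution $D_P$ with target $h_P$. With probability at least $1-n/|U|\ge1/2$, the coordinate $u$ of the test point is new. The data and the test point then depend on $P$ through at most $2n+1$ of its values, none of them at $u'$. Any $2n+2$ values of $P$ are independent and uniform, so the test label is a fair coin. Hence $\err_n(L,D_P)\ge1/4$ for some $P$.

\paragraph{A sound pair for $D_P$.} We may assume $m^2\ge10^6n$, since $\cert_m\le1$. Then $m\ge10^6$. Put $\ell=m-1$, $N=3n$ and
\[\eps_0=1/m+64N/\ell^2\le769\,n/m^2.\]
If the first $\ell$ points are flagged for $V_P$, let $C=1$, and let $A$ predict the $m$th label everywhere. Otherwise let $C=\eps_0$, and let $A$ return $h_P$ if it fits the first $\ell$ observations and $0$ if it does not.

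Fix $Q$, so that $C[Q]=\phi+(1-\phi)\eps_0$. We may assume $\phi<1$. Two independent binary labels with the same law differ with probability at most $1/2$. So for the target $h_P$, the error is at most $\phi/2$. For any other target $g$, the set $E=V_P\cap\{g=1\}$ has at most $2n+1\le N$ points. With $w,p$ as in Lemma~\ref{lem:flag} and $\rho=d_Q(g,h_P)$, the error is at most
\[\phi/2+(1-\phi)(w+p)+\rho(1-\rho)^\ell\le\phi/2+(1-\phi)(w+p)+1/m.\]
Since $1/m\le1/4$, this is at most $C[Q]$ provided that
\[w+p-\frac{64N}{\ell^2}\le\frac14\cdot\frac{\phi}{1-\phi}.\]
By Lemma~\ref{lem:flag}, $\phi/(1-\phi)\ge8w$. If $p\ge64N/\ell^2$, the lemma also gives $\phi/(1-\phi)\ge8p$, because $\ell\ge96\sqrt N$. Thus the pair is sound. Finally, $C[D_P]\le\eps_0+m^2/(2|U|)\le770\,n/m^2$. \qed

\section{Proofs of Theorem~\ref{thm:lbmulti} and Proposition~\ref{prop:real}}

\paragraph{The class.} The space $\X$ has one component $\{0,1\}\times\F_q\times\F_q$ for each $n$ and each prime $q>n$. Consider polynomials $P$ over $\F_q$ of degree at most $n+1$ whose coefficient $b_P$ of $u^{n+1}$ is $0$ or $1$. Let
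\[V_P=\{(s,u,P(u)):s\in\{0,1\},\,u\in\F_q\}.\]
On $V_P$, set $h_P(s,u,P(u))=sb_P$. Everywhere else in $\X$, let $h_P$ take one label that no other hypothesis uses, which we call its \emph{name}. The set $V_P$ meets any other $V_{P'}$ in at most $2(n+1)\le N:=4n$ points. Let $D_P$ be the distribution on $V_P$ with $u$ uniform and, independently, $s\sim\mathrm{Bernoulli}(1/(n+1))$.

\paragraph{Every learner fails.} Fix $n,q$ and choose $P$ uniformly. With probability at least $1/(e(n+1))$, all training points have $s=0$ and the test point has $s=1$. Any $n+1$ values of $P$ are jointly independent of $b_P$, so the test label is then a fair coin. Hence some $P$ has $\err_n(L,D_P)\ge1/(2e(n+1))\ge1/(11n)$.

\paragraph{A sound pair for $D_P$.} Let $C$ be the indicator that the $m$ points are flagged for $V_P$. If $A$ sees a name, it returns that hypothesis. Otherwise it predicts $s\widehat b$, where $\widehat b$ is the label of a training point with $s=1$, or $b_P$ if there is no such point.

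Fix $Q$, and write $\phi=C[Q]$ and $w=Q(V_P^c)$. For the target $h_P$, the error is at most $w\le\phi$. For another target $h_{P'}$, put $v=Q(V_{P'})$ and $\sigma=Q(V_{P'}\cap\{s=1\})$. The condition on $n$ implies $m\ge6$. The error is at most
\[(1-v)v^m+\sigma(v-\sigma)^m\le\frac{2v^2}{m-1}\le\frac{3v^2}{m}\le\frac12,\]
where we used $x(1-x)^{m-2}\le1/(m-1)$. If $\phi\ge1/2$ there is nothing more to check. Otherwise it suffices to show $\phi/(1-\phi)\ge6v^2/m$.

Let $p=Q(V_P\cap V_{P'})$, so that $v\le w+p$. If $w\ge v/2$, Lemma~\ref{lem:flag} gives $\phi/(1-\phi)\ge mv/2\ge6v^2/m$. If $p\ge v/2$, it gives
\[\frac\phi{1-\phi}\ge\min\Big\{\frac{m^2v^2}{128n},\frac{mv}{48\sqrt n}\Big\}\ge\frac{6v^2}m,\]
since $n\le m^3/10^5$. Thus the pair is sound. As $C[D_P]\le m^2/(2q)$, taking $q$ large proves Theorem~\ref{thm:lbmulti}.

\paragraph{Real-valued labels.} Let $a_n=1/(16n)$. For hypotheses with parameter $n$, replace the label $1$ by $a_n$. Replace their names by rationals in $(0,a_n)$, chosen so that all names in the class are distinct and differ from every $a_{n'}$. The lower bound on $\err_n$ is multiplied by $a_n$.

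Use the same pair $(A,C)$ with the recoded labels, now for any $m\ge2$ and any $n$. For the target $h_P$, the loss is at most $w\le\phi$. For a target from another component, it is at most $v^m\le w\le\phi$. For another target from the same component, it is at most $a_nv^2$. In this last case, the first two draws alone show that $\phi\ge\max\{w,p^2/N\}\ge v^2/(4N)=a_nv^2$. So the pair is sound, which proves Proposition~\ref{prop:real}. \qed

\section{Proof of Theorem~\ref{thm:erm}}

In the remaining proofs we fix a distribution $D$, a target $h$ and a sound pair $(A,C)$. We write $\eps=C[D]$ and $d=d_D$. It suffices to prove each upper bound with $\eps$ in place of $\cert_m(D)$. For a sequence $T$, let $\widehat D_T$ be its empirical distribution, and write $d_T=d_{\widehat D_T}$.

For finite $K$, let $\psi(p)=p\log(eK/p)$ on $[0,1]$, and let $\psi(p)=\psi(1)$ for $p>1$. This function is concave and nondecreasing, so $\psi(ap)\le a\psi(p)$ for $a\ge1$. Writing $\Ent$ for Shannon entropy, Fano's inequality gives
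\begin{equation}\label{eq:fano}
\Ent(Y\mid W)\le\psi\big(\Pb\{Y\ne f(W)\}\big)
\end{equation}
for any random label $Y$, random variable $W$ and function $f$. The condition on $n$ gives
\begin{equation}\label{eq:psi}
m\psi(3r)\le nr/64\quad\text{for }1/n\le r\le1.
\end{equation}

We use four lemmas, proved in Appendix~\ref{app:lemmas}. Only Lemma~\ref{lem:pack} needs $K<\infty$.

\begin{lemma}\label{lem:resample}
Let $\nu$ be a distribution and let $t>0$ satisfy $t\nu\le D$. For $T\sim\nu^k$, put $Q_T=D-t\nu+t\widehat D_T$. Then $\E\,C[Q_T]\le\eps+\binom m2t^2/k$.
\end{lemma}

\begin{lemma}\label{lem:pack}
If $f_1,\dots,f_M\in\Hc$ are within distance $2r$ of $h$ and are pairwise more than $4\eps$ apart, then $M\le4e^{2m\psi(2r)}$.
\end{lemma}

\begin{lemma}\label{lem:gap}
For every $Q$ and all $g,g'\in\Hc$, the number $q=d_Q(g,g')$ satisfies $q(1-q)^m\le2C[Q]$. If $\eps\le1/(16m)$, then $d(g,g')\le4\eps$ defines an equivalence relation on $\Hc$, and inequivalent hypotheses are more than $1/(2m)$ apart.
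\end{lemma}

\begin{lemma}\label{lem:B}
Suppose that $\eps\le\gamma^2/m^2$ with $0<\gamma\le1/10$. Let $B$ be the set of points at which some two equivalent hypotheses differ. Then $D(B)\le2\eps/(1-7\gamma)$.
\end{lemma}

\subsection{The case $\eps>1/(100m^2)$}

Let $r_0=\max\{32\eps,\,128m^2\eps/n,\,1/n\}$. Fix $r\in[r_0,1)$, and let $\G=\{g\in\Hc:r<d(g,h)\le2r\}$. We will show that
\begin{equation}\label{eq:shell}
\Pb\{\V(S)\cap\G\ne\emptyset\}\le8e^{-nr/16}.
\end{equation}
Summing over $r=2^jr_0$, and using $re^{-nr/16}\le2\int_{r/2}^re^{-nx/16}\,dx$, we then obtain
\[\E\,\rad(S)\le r_0+\frac{512}n\le32\eps+\frac{128m^2\eps}n+\frac{513}n.\]
This proves the theorem in the present case, since $513\le51300\,m^2\eps$.

\paragraph{Step 1: fix an error region.} Since $r/8\ge4\eps$, Lemma~\ref{lem:pack} and \eqref{eq:psi} show that $\G$ is covered by at most $4e^{nr/32}$ sets of the form
\[\G_f=\{g\in\G:d(g,f)\le r/8\},\qquad f\in\G.\]
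Fix one such $f$. Let $R=\{f\ne h\}$ and $\nu=D(\cdot\mid R)$. Then $D(R)>r$, and every $g\in\G_f$ has $d_\nu(g,h)\ge7/8$. For $k\ge nr/2$ and $T\sim\nu^k$, define
\[Z(T)=\min_{g\in\G_f}d_T(g,h),\]
and let $g_T$ attain the minimum. The next two steps show that $\E Z\ge1/2$.

\paragraph{Step 2: resample inside the region.} Let $t=8\eps\le r/4$. Then $2t\nu\le D$, so the distribution $Q_T$ of Lemma~\ref{lem:resample} satisfies $Q_T\ge t\nu+t\widehat D_T$. Let $F$ be the output of $A$ on $m$ draws from $Q_T$ labeled by $g_T$. Soundness holds for each $T$, so Lemma~\ref{lem:resample} gives
\begin{equation}\label{eq:fit}
\E\big[d_\nu(F,g_T)+d_T(F,g_T)\big]\le\frac18+\binom m2\frac tk.
\end{equation}

\paragraph{Step 3: compare $F$ on $T$ and under $\nu$.} Generate each training point of $A$ as follows. With probability $t$, copy $T_i$ for a uniform index $i$. Otherwise, draw from $(D-t\nu)/(1-t)$. Let $\Omega$ consist of these choices and indices, the $m$ training points, and the random seed of $A$. Given $\Omega$, the uncopied entries of $T$ are independent draws from $\nu$, and $F=F_Y$ is determined by the vector $Y$ of training labels.

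Each training label differs from the value of $h$ at its point with probability $\E\, d_{Q_T}(g_T,h)\le2r+t\le3r$. By \eqref{eq:fano}, $\Ent(Y\mid\Omega)\le m\psi(3r)$.

We use the following inequality of \citet{rz}. If $(W_y)$ is a finite family of centered sub-Gaussian variables with variance proxy $\sigma^2$, and $Y$ is any random index, then $\E W_Y\le\sigma\sqrt{2\Ent(Y)}$. Apply it given $\Omega$, with $\sigma^2=k/4$, to
\[W_y=\sum_{i\text{ uncopied}}\big(d_\nu(F_y,h)-\mathbf 1\{F_y(T_i)\ne h(T_i)\}\big).\]
On average at most $mt$ indices are copied. By Jensen's inequality and \eqref{eq:psi},
\begin{equation}\label{eq:gen}
\E\big[d_\nu(F,h)-d_T(F,h)\big]\le\frac{mt}k+\sqrt{\frac{m\psi(3r)}{2k}}\le\frac{mt}k+\frac18.
\end{equation}
Two applications of the triangle inequality give
\[Z\ge d_\nu(g_T,h)-\big[d_\nu(F,g_T)+d_T(F,g_T)\big]-\big[d_\nu(F,h)-d_T(F,h)\big].\]
Also $\big(\binom m2+m\big)t/k\le16m^2\eps/(nr)\le1/8$. Hence \eqref{eq:fit} and \eqref{eq:gen} yield $\E Z\ge7/8-3/8=1/2$.

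\paragraph{Step 4: concentrate.} Changing one entry of $T$ changes $Z$ by at most $1/k$. The bounded differences inequality \citep{mcd} therefore gives $\Pb\{Z=0\}\le e^{-2k(\E Z)^2}\le e^{-k/2}$.

Now let $T$ be the subsequence of $S$ that falls in $R$. Its length $k$ is below $nr/2$ with probability at most $e^{-nr/8}$, and given $k$ it has law $\nu^k$. If $\V(S)$ meets $\G_f$, then $Z(T)=0$. This happens with probability at most $2e^{-nr/8}$. A union bound over $f$ proves \eqref{eq:shell}.

\subsection{The case $\eps\le1/(100m^2)$}

Here Lemmas~\ref{lem:gap} and~\ref{lem:B} apply, and $b=D(B)\le7\eps$. Choose a representative from each equivalence class other than that of $h$. Let $f$ be one of them, and let $\rho=d(f,h)>1/(2m)$. Note that $b\le\rho/7$.

Every member of the class of $f$ agrees with $f$ off $B$. So this class meets $\V(S)$ with probability at most $(1-\rho+b)^n$. By Lemma~\ref{lem:gap} with $Q=D$,
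\[(1-\rho+b)^m\le(1-\rho)^m+mb\le2\eps/\rho+7m\eps\le11m\eps,\]
while $(1-\rho+b)^{n-m}\le e^{-n\rho/2}$.

For $r=2^j/(2m)<1$, Lemma~\ref{lem:pack} and \eqref{eq:psi} show that at most $4e^{nr/32}$ representatives have $\rho\in(r,2r]$. Therefore
\begin{equation}\label{eq:tiny}
\Pb\{\rad(S)>4\eps\}\le44m\eps\sum_{j\ge0}e^{-2^jn/(5m)}\le88m\eps\, e^{-n/(5m)}\le\eps.
\end{equation}
Thus $\E\,\rad(S)\le5\eps$. \qed

\section{Proof of Theorem~\ref{thm:one}}

We assume $\gamma\le1/10$ and prove the bound with factor $1+29\gamma$. Rescaling $\gamma$ then gives the theorem. Put
\[n_0=52000\,m^2,\qquad n_2=\lceil m^2/\gamma^3\rceil,\qquad\eta=\gamma/n_2,\qquad\Lambda=\log(2e/\eta).\]
Since $\Lambda=O(\gamma^{-1/2}\log(2m))$, we can choose integers $k=O(\gamma^{-5/2}m^2)$ and $J=O(\gamma^{-5/2}\log(2m))$ with
\begin{equation}\label{eq:choice}
m^2/k+\sqrt{35m\Lambda/k}+2\sqrt{33\Lambda/J}\le\gamma/2.
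\end{equation}
Steps 1--3 show that some learner $L_1$, using $n_0+Jk$ observations, has error at most
\begin{equation}\label{eq:L1}
(1+\gamma)\cert_m(D)+\eta
\end{equation}
at every $D$. Step 4 removes $\eta$.

\paragraph{Step 1: pass to a prior.} Describe a learner by its probability of predicting $1$ for each sample and each test point. These tables form a compact convex set in the product topology. For fixed $(D,h)$, the expected error is a continuous affine function on this set. By compactness and the minimax theorem, it suffices to show that, under every finitely supported prior on $(D,h)$, the Bayes error is at most the prior mean of \eqref{eq:L1}.

Fix such a prior and a sound pair for each $D$ in its support. Let $\bar\eps$ be the prior mean of $\eps$. Let $\mathcal D_j$ denote the first $j$ labeled observations, and let $(X,Y)$ be the test pair. The entropies $\Ent(Y\mid X,\mathcal D_j)$ are nonincreasing in $j$. By Theorem~\ref{thm:erm} and \eqref{eq:fano}, the one at $j=n_0$ is at most $\psi(33\bar\eps)$. So some $j$ with $n_0\le j\le n_0+(J-1)k$ satisfies
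\[\Delta:=\Ent(Y\mid X,\mathcal D_j)-\Ent(Y\mid X,\mathcal D_{j+k})\le\psi(33\bar\eps)/J.\]
Let $f$ be the Bayes predictor based on $\mathcal D_j$, and let $\beta=\Pb\{Y\ne f(X)\}$. It suffices to prove $\beta\le(1+\gamma)\bar\eps+\eta$. We may therefore assume $\beta\ge\max\{\bar\eps,\eta\}$. Then $\psi(\beta)\le\beta\Lambda$ and $\Delta\le33\beta\Lambda/J$.

\paragraph{Step 2: a reweighted problem is hard.} Define
\[p(x)=\Pb\{Y\ne f(X)\mid X=x,\mathcal D_j\}\le\tfrac12,\qquad q=\Pb\{Y\ne f(X)\mid X,\mathcal D_{j+k}\},\]
with $p(x)=0$ at points of conditional probability zero, and write $p=p(X)$. Introduce the weights
\[w(x,y)=\begin{cases}1,&y\ne f(x),\\ p(x)/(1-p(x)),&y=f(x).\end{cases}\]
They lie in $[0,1]$, and $\E\,w(X,Y)=2\beta$.

The binary relative entropy satisfies $\mathrm{kl}(q\|p)\ge(q-p)^2/(2(p+q))$. Moreover $\E\,\mathrm{kl}(q\|p)=\Delta$ and $\E p=\E q=\beta$. By Cauchy--Schwarz, $\E|q-p|\le2\sqrt{\beta\Delta}$. Hence every randomized prediction $\widehat Y$ based on $(X,\mathcal D_{j+k})$ satisfies
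\begin{equation}\label{eq:hard}
\E\big[w(X,Y)\mathbf 1\{\widehat Y\ne Y\}\big]\ge\E\min\Big\{q,\frac{(1-q)p}{1-p}\Big\}\ge\beta-\E|q-p|\ge\beta-2\beta\sqrt{\frac{33\Lambda}J}.
\end{equation}

\paragraph{Step 3: certification bounds its difficulty.} Let $\V$ be the version space of $\mathcal D_j$. Keep each of the next $k$ observations with probability equal to its weight. Let $\widehat Y$ be the prediction of the OIG learner for $\V$, trained on the kept observations.

Condition on $(D,h,\mathcal D_j)$. Let $\rho$ be the radius of $\V$, let $t=\sum_xw(x,h(x))D(x)$, and let $\nu(x)=w(x,h(x))D(x)/t$. (If $t=0$, the weighted error is zero.) Then $t\nu\le D$. The kept points are $N-1$ independent draws from $\nu$, where $N-1\sim\mathrm{Binomial}(k,t)$. Given $N$, the weighted error of $\widehat Y$ is at most $t\,\E\,\loo_\V(T)$, with $T\sim\nu^N$.

For each $T$, the minimax theorem provides a finitely supported distribution on $\V$ whose leave-one-out Bayes error, averaged over positions, equals $\loo_\V(T)$. Draw $g$ from it. Let $F$ be the output of $A$ on $m$ draws from $Q_T=D-t\nu+t\widehat D_T$, labeled by $g$. Soundness and Lemma~\ref{lem:resample} give
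\[t\,\E\, d_T(F,g)\le\eps+m^2t^2/(2N).\]

Let $\Omega$ consist of $T$, the training points of $A$, and its seed. Let $Y'$ be the vector of its training labels, and put $G_i=g(T_i)$. Since $d_{Q_T}(g,h)\le\rho+t$, \eqref{eq:fano} gives $\Ent(Y'\mid\Omega)\le m\psi(\rho+t)$.

Given $T$, the function $g$ is independent of $\Omega$. So the Bayes error for $G_i$ given $(\Omega,G_{<i})$ is at least its leave-one-out Bayes error. By Pinsker's inequality, revealing $Y'$ as well lowers this error by at most $\sqrt{I(G_i;Y'\mid\Omega,G_{<i})/2}$. These mutual informations sum to at most $\Ent(Y'\mid\Omega)$, and $F$ is a function of $(\Omega,Y')$. Averaging over $i$ gives
\[\E\,\loo_\V(T)\le\E\, d_T(F,g)+\sqrt{m\psi(\rho+t)/(2N)}.\]

Since $\E[1/N]\le1/(kt)$, the weighted error given $(D,h,\mathcal D_j)$ is at most
\[\eps+\frac{m^2t}{2k}+\sqrt{\frac{t\,m\psi(\rho+t)}{2k}}.\]
Now remove the conditioning. We have $\E t=2\beta$, and $\E\rho\le33\bar\eps\le33\beta$ by Theorem~\ref{thm:erm}. Cauchy--Schwarz and the concavity of $\psi$ give
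\[\E\big[w(X,Y)\mathbf 1\{\widehat Y\ne Y\}\big]\le\bar\eps+\beta m^2/k+\beta\sqrt{35m\Lambda/k}.\]
With \eqref{eq:hard} and \eqref{eq:choice}, this yields $(1-\gamma/2)\beta\le\bar\eps$. Hence $\beta\le(1+\gamma)\bar\eps$, which proves \eqref{eq:L1}.

\paragraph{Step 4: remove $\eta$.} Let $L_0$ use $n_0+n_2$ observations. It predicts the common label where its version space is unanimous, and tosses a fair coin elsewhere. Let $z$ be its error probability given its training data.

Suppose that $\eps\le\gamma^2/m^2$. If the version space has radius at most $4\eps$, it is unanimous off $B$, so $z\le D(B)/2$. By \eqref{eq:tiny}, the radius is larger with probability at most $\eps e^{-n_2/(5m)}\le\gamma\eps$. Lemma~\ref{lem:B} then gives
\begin{equation}\label{eq:L0}
\E z\le\frac\eps{1-7\gamma}+\gamma\eps\le(1+25\gamma)\eps.
\end{equation}

The final learner trains $L_0$ and $L_1$ on separate data. It tests $L_0$ on $n_2$ further observations, with fresh coins. It uses $L_0$ if there is no mistake, and $L_1$ otherwise. The total sample size is $O(\gamma^{-5}m^2\log(2m))$. With $u=(1+\gamma)\eps+\eta$ and $a=\E(1-z)^{n_2}$, its error is at most
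\[\E[z(1-z)^{n_2}]+(1-a)u.\]
If $\eps>\gamma^2/m^2$, this is at most $1/n_2+u\le(1+3\gamma)\eps$.

If $\eps\le\gamma^2/m^2$, we use two facts. First, $\E[z(1-z)^{n_2}]\le a\,\E z$, because an increasing and a decreasing function of $z$ are negatively correlated. Second, $(1-a)\eta\le n_2\eta\,\E z=\gamma\,\E z$. By \eqref{eq:L0}, the error is at most $(1+25\gamma)\eps+\gamma\,\E z\le(1+29\gamma)\eps$. \qed

\section{Proof of Theorem~\ref{thm:multi}}

Let $S$ consist of the first $n_1$ points.

\paragraph{The case $\eps\le1/(200m)$.} Suppose that $\rad(S)>4\eps$. By Lemma~\ref{lem:gap}, some $g\in\V(S)$ has $\rho=d(g,h)>1/(2m)$. Choose $t=2^{-j}$, with $j\ge0$, so that $1/(4m)<t\rho\le1/(2m)$. Since $t>1/(4m)$, it lies in a fixed set of at most $m+2$ values. Under $Q_t=(1-t)\widehat D_S+tD$, the hypotheses $g$ and $h$ are at distance $t\rho$. Lemma~\ref{lem:gap} therefore gives $C[Q_t]\ge1/(16m)$.

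Let $C_t(x_1,\dots,x_m)$ be the mean of $C$ after each $x_j$ is independently replaced, with probability $t$, by a draw from $D$. Then $C_t[D]=\eps$ and $C_t[\widehat D_S]=C[Q_t]$. Let $U_t$ be the average of $C_t$ over all $m$-tuples of distinct positions in $S$. Since $C_t[\widehat D_S]\le U_t+\binom m2/n_1$, we obtain $U_t\ge1/(32m)$.

By \citet[Section 5]{hoeff}, the moment generating function of $U_t$ is at most that of an average of $n_1/m$ independent copies of its kernel. Chernoff's bound thus gives $\Pb\{U_t\ge a\}\le(e\eps/a)^{an_1/m}$ for $a>\eps$. Consequently,
\[\Pb\{\rad(S)>4\eps\}\le(m+2)(32e\,m\eps)^{16m}\le(m+2)\cdot87m\eps\cdot2^{1-16m}\le\eps.\]
If $d(\widehat g,h)\le4\eps$, then validation fails with probability at most $(4e\,m\eps)^{n_1/m}\le\eps$. The expected error is therefore at most $6\eps$.

\paragraph{The case $\eps>1/(200m)$.} A hypothesis with error above $2/m$ passes validation with probability at most $e^{-n_1/(4m)}\le1/m$. So returning $\widehat g$ contributes at most $3/m\le600\eps$ to the expected error.

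For the fallback, we argue as in \citet{dp1}. Let $N=n_1+1$ and $T\sim D^N$. Consider the leave-one-out rule that trains $A$ on $m$ uniform draws from the other positions. A sample of $m$ uniform positions misses any given one with probability at least $1/2$. So this rule has error at most $2\,\err_m(A,\widehat D_T)\le2C[\widehat D_T]$. By Lemma~\ref{lem:resample} with $\nu=D$ and $t=1$, the OIG learner has error at most $2\eps+(m^2+1)/N\le4\eps$. The total is at most $604\eps$. \qed

\section{Proofs of lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:flag}}
Since $1-\phi\le(1-w)^\ell$, we have $\phi/(1-\phi)\ge\ell w$. Let $W$ count the coinciding pairs. Its mean is $\mu=\binom\ell2\|Q\|_2^2\ge\ell^2p^2/(4N)$. As in \citet{gr}, only pairs that share an index contribute to its variance, so
\[\mathrm{Var}(W)\le\mu+\ell(\ell-1)(\ell-2)\|Q\|_3^3\le\mu+(2\mu)^{3/2}.\]
The second moment bound $\phi\ge\mu^2/\E W^2$ now gives
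\[\frac\phi{1-\phi}\ge\frac{\mu}{1+\sqrt{8\mu}}\ge\min\{\mu/2,\sqrt\mu/6\}.\]
Substituting the lower bound on $\mu$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:resample}}
A draw from $Q_T$ copies $T_i$ for a uniform index $i$ with probability $t$, and otherwise comes from $(D-t\nu)/(1-t)$. Make $m$ such draws. Whenever an index has been copied before, replace the new copy by a fresh draw from $\nu$. After averaging over $T$, the modified sample has law $D^m$. It differs from the original sample with probability at most $\binom m2t^2/k$, and $0\le C\le1$. \qed

\subsection{Proof of Lemma~\ref{lem:pack}}
Choose the target uniformly from $f_1,\dots,f_M$, run $A$ under $D$, and guess the $f_i$ nearest to its output. By Markov's inequality, the guess is wrong with probability at most $1/2$. Each training label differs from the value of $h$ with probability at most $2r$. By \eqref{eq:fano}, the data therefore carry at most $m\psi(2r)$ nats of information about the target. Fano's inequality gives $\log M\le m\psi(2r)+\log2+\frac12\log M$. \qed

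\subsection{Proof of Lemma~\ref{lem:gap}}
With probability $(1-q)^m$, the training points avoid $\{g\ne g'\}$. With the same seed, $A$ then has the same output for both targets, and its two errors sum to at least $q$. Soundness gives the first claim.

Taking $Q=D$, we see that $d(g,g')\le1/(2m)$ implies $d(g,g')\le4\eps$. If $8\eps\le1/(2m)$, transitivity follows from this and the triangle inequality. \qed

\subsection{Proof of Lemma~\ref{lem:B}}
Averaging over permutations, we may assume that $C$ is symmetric. Let $c(x)=\E\, C(x,X_2,\dots,X_m)$, with the $X_j$ drawn from $D$. Put $t=\gamma/m^2$, so that $\eps\le\gamma t$.

Fix $x\in B$, and let $Q=(1-t)D+t\delta_x$. Splitting according to whether zero, one or more draws come from $\delta_x$,
\[C[Q]\le\eps+mt\,c(x)+m^2t^2/2\le t\big(mc(x)+3\gamma/2\big).\]
Two equivalent hypotheses that differ at $x$ are at distance $q\in[t,2t]$ under $Q$. Lemma~\ref{lem:gap} gives $C[Q]\ge t(1-2\gamma)/2$. Therefore $mc(x)\ge(1-5\gamma)/2$ for every $x\in B$.

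Assume $D(B)>0$, and let $b=\min\{D(B),t\}$. In a sample from $D^m$, independently mark each point that falls in $B$ with probability $b/D(B)$. Each point is then marked with probability $b$, and
\[\eps\ge\E\big[C\cdot\mathbf 1\{\text{exactly one point is marked}\}\big]\ge mb\Big(\inf_{x\in B}c(x)-mb\Big)\ge\frac{b(1-7\gamma)}2.\]
So $b\le2\eps/(1-7\gamma)\le2\gamma t/(1-7\gamma)<t$. This forces $b=D(B)$ and proves the bound. \qed

\end{document}
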